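\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm,mathrsfs}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{statement}[theorem]{Statement}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\ip}{\langle}{\rangle}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\bw}{\mathscr{W}}
\newcommand{\ND}{\mathscr{N}}
\newcommand{\dK}{d_{\mathrm{K}}}
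\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\eps}{\varepsilon}
\newcommand{\K}{\bm{K}}

\title{The optimal accuracy of the multiplier bootstrap\\ for Bures--Wasserstein barycenters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how accurately the multiplier bootstrap reproduces the law of the Bures--Wasserstein distance between the empirical and the population barycenter of $n$ random positive definite $d\times d$ matrices. Under the assumptions of Kroshnin, Spokoiny and Suvorikova, the Kolmogorov error is at most of order $d\sqrt{t/n}$ with probability $1-e^{-t}$, with no logarithmic factors. Their bound is of order $d^3/\sqrt n$. We also give a dimension-free version, and bounds in expectation under finite moments.

Second, we prove that no estimator of this law has a better rate, in $d$, in $n$ or in $t$. In particular, $d^2=o(n)$ is necessary and sufficient for uniform consistency.

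Both results rest on a Gaussian approximation for approximately linear statistics. It is derived from a coupling that matches a sum of independent vectors and its squared norm at the same time.
\end{abstract}

\section{Introduction}

The barycenter of a distribution on a metric space is the point that minimizes the mean squared distance to a random observation. We consider observations in the cone $\HH_{++}(d)$ of positive definite Hermitian matrices, such as covariance matrices or inverted graph Laplacians \cite{HF}. The cone carries the Bures--Wasserstein distance \cite{BJL},
\[
\bw^2(Q,S)=\tr Q+\tr S-2\tr\bigl(Q^{1/2}SQ^{1/2}\bigr)^{1/2}.
\]
For real matrices this is the $2$-Wasserstein distance between centred Gaussian measures, whose barycenters were introduced in \cite{AC}. A non-zero finite measure $\mu$ on $\HH_{++}(d)$ with $\int\tr S\,d\mu<\infty$ has a unique barycenter $B_\mu\in\HH_{++}(d)$, the minimizer of $Q\mapsto\int\bw^2(Q,S)\,d\mu(S)$ \cite[Theorem~2.1]{KSS21}.

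Let $B$ be the barycenter of a distribution $P$, and let $B_n$ be the barycenter of an i.i.d.\ sample of size $n$. Convergence rates and limit theorems for $B_n$ are given in \cite{KSS21,LPRS,SP}. To build a confidence ball for $B$ one needs the law of $\bw(B_n,B)$. Kroshnin, Spokoiny and Suvorikova \cite{KSS} proposed to estimate it by the conditional law of $\bw(B_w,B_n)$, where $B_w$ is the barycenter of the randomly reweighted sample. Their Theorem~2.1 is, to our knowledge, the best available bound on the error. For well-conditioned data that fluctuate equally in all directions, its three terms are of order
\begin{equation}\label{eq:old}
\frac{d^3}{\sqrt n},\qquad d^{3/2}\sqrt{\frac{\log (nd)}{n}},\qquad \frac{d^2}{\sqrt n}.
\end{equation}
They come from the Berry--Esseen inequality of Bentkus \cite{Ben}, from the linearization of the barycenter, and from covariance estimation, respectively.

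Berry--Esseen inequalities for sums in $\mathbb R^p$, where here $p=d^2$, have since been sharpened \cite{FK,Ling}. Zhilova obtained the rate $p/\sqrt n$ over convex sets \cite{Zh1} and, under directional fourth moments, the sharp rate $\sqrt{p/n}$ over ellipsoids \cite{Zh2}. Naumov, Samsonov, Spokoiny and Ulyanov \cite{NSSU} reached the rate $r/n$ over centred balls, with $r$ the effective rank, under directional moment and spectral conditions. They note that bootstrap approximation, covariance estimation and nonlinear remainders need separate control. Indeed, these results affect only the first term in \eqref{eq:old}. Bounds for nonlinear statistics are available over convex sets \cite{SZ,CYZ}, but for that class the linear part alone can cost $p/\sqrt n$ \cite{Zh1}.

\subsection{Contribution of this paper}

The first result, Theorem~\ref{thm:main}, replaces all three terms in \eqref{eq:old} by $d/\sqrt n$. The required sample size therefore drops from $n\gg d^6$ to $n\gg d^2$. The theorem needs moments of norms only, with no directional or standardized moments. It also contains a bound in which $d$ is replaced by an effective dimension.

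The second result, Theorem~\ref{thm:lower}, is a matching lower bound for every estimator of the law of $\bw(B_n,B)$. Hence the multiplier bootstrap is minimax rate-optimal, including the dependence on the confidence level.

The main tool is Proposition~\ref{prop:gar}, a Gaussian approximation result (GAR) for statistics that are close to the norm of a sum. It converts $L^2$ bounds on remainders into a Kolmogorov bound of the same order. The idea of keeping part of the sample free to supply anti-concentration is known; compare \cite{CS,Ling}. The coupling behind the proposition, Lemma~\ref{lem:coupling}, is the F\"ollmer or stochastic localization coupling \cite{Leh,EMZ}. Bonis \cite{Bon} estimated scores by exchangeable pairs. Fang, Su, Wang and Wang \cite{FSWW} combined this with the martingale property of the F\"ollmer drift to obtain fourth-moment Wasserstein bounds, and weighted versions appear in \cite{Ruan}. The first inequality of Lemma~\ref{lem:coupling} is of this type, and we claim no novelty for it. The second one, which controls the squared norms under the same coupling, appears to be new.

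\subsection{Organization of the paper and accepted notations}

Section~\ref{sec:boot} states the results on the bootstrap. Section~\ref{sec:gar} presents the GAR. The appendices treat, in this order, the geometry, the coupling, the upper bound and the lower bound.

The Hermitian matrices form a Euclidean space $\HH(d)$ of real dimension $d^2$, with $\ip{X,Y}=\tr XY$. Operators on $\HH(d)$ are set in bold. We write $\norm{\cdot}$, $\norm{\cdot}_\F$ and $\norm{\cdot}_4$ for the operator, Frobenius and $4$-Schatten norms. Thus $\norm{X}_4^2=\norm{X^2}_\F$ and $\norm{XY}_\F\le\norm X_4\norm Y_4$. The $L^p$ norm and the sub-Gaussian norm $\norm{\cdot}_{\psi_2}$ of a random vector are those of its Euclidean length. The Kolmogorov distance is $\dK$, and a star, as in $\P^*$, $\E^*$, $\dK^*$, means conditioning on the sample. The sign $\lesssim$ hides an absolute constant.

For a positive semi-definite operator $K\ne0$ with eigenvalues $\lambda_1\ge\lambda_2\ge\dots$, put $\Lambda_r^2=\sum_{j\ge r}\lambda_j^2$ and
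\begin{gather*}
\gamma(K)=\frac{\tr K}{\sqrt{\Lambda_1\Lambda_2}}\ge1,\qquad
\tau_K(s)=\sum_j\min\{s\lambda_j^2,1/s\},\\
\ell_n(K)=1+\int_0^{n/\tr K}\Bigl(\frac{\tau_K(s)}{\tr K}\Bigr)^{1/4}\frac{ds}s .
\end{gather*}
Both $\gamma$ and $\ell_n$ are scale-invariant. The functional $\gamma$ is the one used in \cite{KSS}. If $K$ is a projector of rank $p\ge2$, then $\gamma(K)\asymp\sqrt p$ and $\ell_n(K)\asymp1$.

\section{Multiplier bootstrap for Bures--Wasserstein barycenters}\label{sec:boot}

Let $S,S_1,\dots,S_n$ be i.i.d.\ with a law $P$ on $\HH_{++}(d)$ that is not a point mass. Let $w,w_1,\dots,w_n$ be i.i.d.\ weights, independent of the sample. Denote by $B$, $B_n$, $B_w$ the barycenters of
\[
P,\qquad P_n=\frac1n\sum_i\delta_{S_i},\qquad P_w=\frac1n\sum_iw_i\delta_{S_i},
\]
with $B_w=0$ if all weights vanish. The optimal transport map $T_Q^S$ is the unique positive definite solution of $TQT=S$, and $\bw(Q,S)=\norm{(T_Q^S-I)Q^{1/2}}_\F$. Put $\sigma_T^2=\E\norm{T_B^S-I}_\F^2$.

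Our assumptions involve a single scale-free parameter $L\ge1$. For the weights we require
\begin{equation}\label{asm:W}
w\ge0,\qquad \E w=\Var w=1,\qquad \norm{w}_{L^6}\le L. \tag{$W$}
\end{equation}
For the data we require one of the conditions
\begin{align}
\norm[\big]{\norm S^{1/2}}_{\psi_2}&\le L\,\E\lmin^{1/2}(S), & \norm{T_B^S-I}_{\psi_2}&\le L\sigma_T, \label{asm:psi}\tag{$P_\psi$}\\
\norm[\big]{\norm S^{1/2}}_{L^6}&\le L\,\E\lmin^{1/2}(S), & \norm{T_B^S-I}_{L^6}&\le L\sigma_T. \label{asm:six}\tag{$P_6$}
\end{align}
Condition \eqref{asm:psi} holds for some $L$ exactly when $\tr S$ is sub-exponential, which is the assumption of \cite{KSS}. Condition \eqref{asm:six} holds for some $L$ exactly when $\E(\tr S)^3<\infty$. Condition \eqref{asm:W} is weaker than the sub-exponential condition of \cite{KSS}.

Let $\bm F_Q^S$ be minus the derivative of $Q\mapsto T_Q^S$, let $\bm F=\E\bm F_B^S$, and let $\bm L_Q(U)=QU+UQ$. Define
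\[
U_i=(\bm F\bm L_B)^{-1}(T_B^{S_i}-I),\qquad \xi_i=(\bm L_B/2)^{1/2}U_i,\qquad \K=\E\,\xi_1\otimes\xi_1,\qquad
\omega=\frac{\norm{\E U_1^2}_\F}{(\E\norm{U_1}_\F^2)^{1/2}}.
\]
Then $\norm{\xi_i}_\F=\norm{U_iB^{1/2}}_\F$, and $\K$ is the operator $\bm{AF}^{-1}\bm{\Sigma F}^{-1}\bm A$ of \cite{KSS}. In this section $\Lambda_1$ and $\Lambda_2$ refer to $\K$. With $G\sim\ND(0,\K)$, set
\[
\Gamma_n=\dK\bigl(\sqrt n\,\bw(B_n,B),\norm G_\F\bigr)+\dK^*\bigl(\sqrt n\,\bw(B_w,B_n),\norm G_\F\bigr).
\]
By the triangle inequality, $\Gamma_n$ dominates the bootstrap error
\[
\sup_{z\ge0}\abs[\big]{\P\{\sqrt n\,\bw(B_n,B)\le z\}-\P^*\{\sqrt n\,\bw(B_w,B_n)\le z\}}.
\]

\begin{theorem}\label{thm:main}
Let \eqref{asm:W} and \eqref{asm:psi} hold. There is a constant $C_L$, depending only on $L$, such that for all $n,d,t\ge1$ each of the following bounds holds with probability at least $1-e^{-t}$:
\begin{align}
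\Gamma_n&\le C_L\sqrt{\frac{\Lambda_1}{\Lambda_2}}\;d\sqrt{\frac tn}, \label{eq:a}\\
\Gamma_n&\le C_L\,\gamma(\K)\bigl(\ell_n(\K)+\omega\bigr)\sqrt{\frac tn}\qquad\text{if }n\ge t\sigma_T^2, \label{eq:b}\\
\Gamma_n&\le C_L\Bigl(d\sqrt{\frac tn}\Bigr)^{1/2}. \label{eq:c}
\end{align}
If \eqref{asm:psi} is replaced by \eqref{asm:six}, the same bounds with $t=1$ hold for $\E\Gamma_n$.
\end{theorem}

The proof is in Appendix~\ref{app:upper}. The ratio $\Lambda_1/\Lambda_2$, which also enters \cite{KSS} through $\gamma$, is bounded unless $\K$ is close to rank one in Frobenius norm. The bound \eqref{eq:c} covers that case too, so $d^2=o(n)$ gives consistency without any condition on $\K$.

\begin{remark}
The bound \eqref{eq:b} does not contain $d$. Since $\tau_K(s)\le s(\tr K)^2$ and $\int_0^\infty\tau_K(s)\,ds/s=2\tr K$, H\"older's inequality gives $\ell_n(K)\lesssim1+(\ln n)^{3/4}$ for every $K$. The factor $\ell_n$ is bounded for flat spectra, and for $\lambda_j\asymp j^{-a}$ with fixed $a>1$. Further, $\omega\le\norm{\E U_1^2}^{1/2}$. This is at most $C_L$ if $P$ is unitarily invariant, or if the observations commute, in which case $U_i=T_B^{S_i}-I$.
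\end{remark}

\begin{corollary}
Under \eqref{asm:W} and \eqref{asm:psi}, let $\eps$ be any of the bounds \eqref{eq:a}--\eqref{eq:c}. For $\alpha\in(0,1)$, let $\hat z_\alpha$ be the conditional $\alpha$-quantile of $\sqrt n\,\bw(B_w,B_n)$. Then
\[
\abs[\big]{\P\{\sqrt n\,\bw(B_n,B)\le\hat z_\alpha\}-\alpha}\le2\eps+e^{-t}.
\]
\end{corollary}

\begin{proof}
On the event $\{\Gamma_n\le\eps\}$, the value $\hat z_\alpha$ lies between the quantiles of levels $\alpha-\eps$ and $\alpha+\eps$ of the continuous law of $\norm G_\F$. The first summand of $\Gamma_n$ is non-random, so it is at most $\eps$.
\end{proof}

We turn to optimality. Let $\mathcal P_d$ be the class of laws on $\HH_{++}(d)$ such that
\[
\tfrac14I\preceq S\preceq\tfrac94I\quad\text{and}\quad\norm{T_B^S-I}_\F\le2\sigma_T\quad\text{a.s.},\qquad 0<\Lambda_1\le2\Lambda_2 .
\]
On this class \eqref{asm:psi} holds with an absolute $L$. So, for a fixed weight law, \eqref{eq:a} reads $\Gamma_n\le Cd\sqrt{t/n}$.

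\begin{theorem}\label{thm:lower}
There are absolute constants $c,t_0>0$ with the following property. Let $d\ge2$ and $t_0\le t\le n/4$. For every estimator $\hat\Phi$ based on $S_1,\dots,S_n$ there is $P\in\mathcal P_d$ such that, with probability at least $e^{-t}$,
\[
\sup_{z\ge0}\abs[\big]{\hat\Phi(z)-\P\{\sqrt n\,\bw(B_n,B)\le z\}}\ge c\min\Bigl\{1,\,d\sqrt{\frac tn}\Bigr\}.
\]
\end{theorem}

The proof is in Appendix~\ref{app:lower}. Taking $t=t_0$ shows that, for $n\ge4t_0$, the minimax expected error over $\mathcal P_d$ is of order $\min\{1,d/\sqrt n\}$. The multiplier bootstrap attains it.

\begin{remark}
Some questions remain open. We do not know whether the factor $\ell_n+\omega$ can be removed from \eqref{eq:b}, or whether $L^4$ can replace $L^6$. The constant $C_L$ is polynomial in $L$, and we have not optimized it. It measures conditioning through $\E\lmin^{1/2}(S)$, whereas \cite{KSS} uses the spectra of $B$ and $\bm F$. Finally, Theorem~\ref{thm:lower} concerns estimation of the law, and gives no lower bound on the coverage error of confidence sets.
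\end{remark}

The geometric input to Theorem~\ref{thm:main} is Lemma~\ref{lem:newton}. With $\bar U=\frac1n\sum_iU_i$, it shows that the error of replacing $\bw(B_n,B)$ by $\norm{\bar UB^{1/2}}_\F$ is controlled by
\[
\norm{\bar U}_4^2+\norm[\Big]{\frac1n\sum_i(\bm F_B^{S_i}-\bm F)\bm L_B\bar U}_\F .
\]
The linearization in \cite{KSS} involves $\norm{\bar U}_\F^2$ instead, which can be larger than $\norm{\bar U}_4^2$ by a factor $\sqrt d$. The second term applies the fluctuation of the Hessian to a single vector. Hence no operator-norm concentration is needed, and no $\log d$ appears.

\section{Gaussian approximation for approximately linear statistics}\label{sec:gar}

In this section and in Appendix~\ref{app:coupling}, vectors belong to an arbitrary finite-dimensional Euclidean space with norm $\norm\cdot$. Let $\zeta_1,\dots,\zeta_n$ be independent random elements, let $X_i=X_i(\zeta_i)$ be centred vectors, and let $X=\sum_iX_i$. Split the indices into four blocks $I_1,\dots,I_4$, and put $X^{(j)}=\sum_{i\in I_j}X_i$ and $\hat K_j=\Cov X^{(j)}$. Fix a target covariance $K\neq0$, and write $K_j=\pi_jK$, where $\pi_j\ge1/8$ and $\sum_j\pi_j=1$. We assume that, for some $\beta\ge1$ and $\eps\ge0$,
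\begin{equation}\label{asm:I}
\sum_i\E\norm{X_i}^6\le\frac{\beta(\tr K)^3}{n^2},\qquad
\max_j\bigl(\norm{\hat K_j-K_j}_\F+\abs{\tr(\hat K_j-K_j)}\bigr)\le\eps\tr K. \tag{GAR-I}
\end{equation}
The statistic of interest, $Y=Y(\zeta_1,\dots,\zeta_n)\ge0$, is assumed to satisfy
\begin{equation}\label{asm:II}
\P\Bigl\{\abs[\big]{Y-\norm X}>\sum_{j,l=1}^4\rho_{jl}\Bigr\}\le\delta,\qquad \E\rho_{jl}^2\le\rho^2\tr K, \tag{GAR-II}
\end{equation}
where $\rho_{jl}\ge0$ depends only on $(\zeta_i)_{i\in I_j\cup I_l}$.

\begin{proposition}[GAR]\label{prop:gar}
Let \eqref{asm:I} and \eqref{asm:II} hold, let $G\sim\ND(0,K)$, and put $\eta=\ell_n(K)\beta^{1/4}n^{-1/2}+\eps+\rho$. Then, with an absolute constant $C$,
\[
\dK(Y,\norm G)\le\delta+C\min\Bigl\{\gamma(K)\,\eta,\ \Bigl(\frac{\eta\tr K}{\Lambda_1}\Bigr)^{1/2}\Bigr\}.
\]
\end{proposition}

The proof uses anti-concentration and a coupling.

\begin{statement}[{\cite[Theorems~2.6 and~2.7]{GNSU}}]\label{st:anti}
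Let $G\sim\ND(0,K)$. For every vector $a$ and all $x,h\ge0$,
\[
\P\bigl\{\abs[\big]{\norm{G+a}^2-x}\le h\bigr\}\lesssim h/\sqrt{\Lambda_1\Lambda_2}.
\]
\end{statement}

The same probability is also $\lesssim\sqrt{h/\Lambda_1}$. If $\Lambda_2\ge\Lambda_1/2$, this follows from the statement. Otherwise $\lambda_1\ge\Lambda_1/2$, and it suffices to condition on all eigen-coordinates except the first.

\begin{lemma}[Joint coupling]\label{lem:coupling}
Let $X=\sum_iX_i$ be a sum of independent centred vectors with $\Cov X=K$ and $m=\sum_i\E\norm{X_i}^6<\infty$. There is $G\sim\ND(0,K)$, a function of $X$ and an independent Brownian motion, such that for every $s_1>0$
\begin{gather}
\E\norm{K^{1/2}(X-G)}^2\lesssim\sum_i\E\norm{X_i}^4\le(m\tr K)^{1/2},\label{eq:lin}\\
\E\abs[\big]{\norm X^2-\norm G^2}\lesssim m^{1/4}\Bigl((\tr K)^{1/4}+\int_0^{s_1}\tau_K(s)^{1/4}\frac{ds}s\Bigr)+\Bigl(\frac{\tr K}{s_1}\Bigr)^{1/2}.\label{eq:diag}
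\end{gather}
\end{lemma}

Lemma~\ref{lem:coupling} is proved in Appendix~\ref{app:coupling}.

\begin{proof}[Proof of Proposition~\ref{prop:gar}]
By scaling, let $\tr K=1$. We may assume $\eta\le1$, so that $\tr\hat K_j\le2$.

\emph{Coupling of the blocks.} Apply Lemma~\ref{lem:coupling} to each $X^{(j)}$, with independent Brownian motions and $s_1=\eta^{-2}\le n$. This gives $\hat G_j\sim\ND(0,\hat K_j)$. The function $\lambda\mapsto\min\{\sqrt s\lambda,1/\sqrt s\}$ is non-decreasing and $\sqrt s$-Lipschitz. Hence the Hoffman--Wielandt inequality yields $\tau_{\hat K_j}(s)^{1/2}\le\tau_K(s)^{1/2}+\sqrt s\,\eps$, and the integral in \eqref{eq:diag} is at most $5\ell_n(K)$. With $\hat C_j=\Cov(X^{(j)}-\hat G_j)$ we obtain
\[
\E\abs[\big]{\norm{X^{(j)}}^2-\norm{\hat G_j}^2}\lesssim\eta,\qquad \tr(\hat K_j\hat C_j)\lesssim\eta^2 .
\]
Since $\hat C_j\preceq4\hat K_j$, we have $\norm{\hat C_j}_\F^2\le4\tr(\hat K_j\hat C_j)\lesssim\eta^2$. Therefore $\tr(K_j\hat C_j)\le\tr(\hat K_j\hat C_j)+\eps\norm{\hat C_j}_\F\lesssim\eta^2$.

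Write $\hat G_j=\hat K_j^{1/2}N_j$ with $N_j$ standard normal, adding independent randomness to block $j$ if $\hat K_j$ is singular. Set $G_j=K_j^{1/2}N_j$ and $E_j=\hat K_j^{1/2}-K_j^{1/2}$. Reading the identity
\begin{equation}\label{eq:syl}
\hat K_j-K_j=K_j^{1/2}E_j+E_j\hat K_j^{1/2}
\end{equation}
entrywise, in an eigenbasis of $K_j$ on the left and of $\hat K_j$ on the right, we see that each term on the right has Frobenius norm at most $\eps$. Thus $\tr(K_jE_j^2)\le\eps^2$ and $\norm{E_j^2}_\F\le2\eps$. Moreover, $\norm{\hat G_j}^2-\norm{G_j}^2=\ip{N_j,(\hat K_j-K_j)N_j}$ has $L^2$ norm at most $2\eps$. So $\Delta_j=X^{(j)}-G_j$ and $C_j=\Cov\Delta_j$ satisfy
\begin{equation}\label{eq:block}
\E\abs[\big]{\norm{X^{(j)}}^2-\norm{G_j}^2}\lesssim\eta,\qquad\tr(KC_j)+\norm{C_j}_\F^2\lesssim\eta^2 .
\end{equation}
The four blocks, together with their auxiliary randomness, are independent, and $G=\sum_jG_j\sim\ND(0,K)$.

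\emph{Decomposition of the error.} We have
\[
\norm X^2-\norm G^2=\sum_j\bigl(\norm{X^{(j)}}^2-\norm{G_j}^2\bigr)+\sum_{j\ne l}\bigl(2\ip{\Delta_j,G_l}+\ip{\Delta_j,\Delta_l}\bigr).
\]
For $j\neq l$, $\E\ip{\Delta_j,G_l}^2=\tr(C_jK_l)$ and $\E\ip{\Delta_j,\Delta_l}^2=\tr(C_jC_l)$. Both are $\lesssim\eta^2$ by \eqref{eq:block}. Outside the event in \eqref{asm:II},
\[
\abs[\big]{Y^2-\norm X^2}\le2\sum_{j,l,k}\norm{X^{(k)}}\rho_{jl}+16\sum_{j,l}\rho_{jl}^2 .
\]
Consequently, with probability at least $1-\delta$, $\abs{Y^2-\norm G^2}\le\sum_{\alpha=1}^NR_\alpha$. Here $N$ is an absolute constant, $R_\alpha\geq0$, $\E R_\alpha\lesssim\eta$, and each $R_\alpha$ depends on at most three blocks.

\emph{Anti-concentration.} For every $z\ge0$ it follows that
\[
\abs[\big]{\P\{Y\le z\}-\P\{\norm G\le z\}}\le\delta+\sum_\alpha\P\bigl\{\abs[\big]{\norm G^2-z^2}\le NR_\alpha\bigr\}.
\]
Fix $\alpha$, choose a block $j$ on which $R_\alpha$ does not depend, and condition on the other three. Then $R_\alpha$ is fixed and $G=G_j+a$ with $a$ fixed. By Statement~\ref{st:anti} and the sentence after it, the conditional probability is $\lesssim\min\{R_\alpha/\sqrt{\Lambda_1\Lambda_2},\sqrt{R_\alpha/\Lambda_1}\}$. Take expectations and use Jensen's inequality.
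\end{proof}

\appendix

\section{Approximation bounds in the Bures--Wasserstein space}\label{app:geom}

For a measure $\mu$ of mass $\abs\mu$, put $a_\mu=\int\lmin^{1/2}(S)\,d\mu$ and $b_\mu=\int\norm S^{1/2}d\mu$. The barycenter is characterized by the equation $\int(T_{B_\mu}^S-I)\,d\mu=0$, that is, $\abs\mu B_\mu=\int(B_\mu^{1/2}SB_\mu^{1/2})^{1/2}d\mu$ \cite[Theorem~2.1]{KSS21}. By monotonicity of the square root, the last integral lies between $a_\mu B_\mu^{1/2}$ and $b_\mu B_\mu^{1/2}$. This gives the known bounds (compare \cite{ACGS})
\begin{equation}\label{eq:apriori}
(a_\mu/\abs\mu)^2I\preceq B_\mu\preceq(b_\mu/\abs\mu)^2I .
\end{equation}
Call $Q$ \emph{$M$-bounded} if $M^{-1}I\preceq Q\preceq MI$. Call $\mu$ \emph{$M$-regular} if $1/2\le\abs\mu\le2$, $a_\mu\ge1/M$ and $b_\mu\le M$. In that case $B_\mu$ is $4M^2$-bounded. In this appendix $c,C>0$ depend only on $M$, and $\bm H_Q^S=\bm F_Q^S\bm L_Q$.

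\begin{lemma}\label{lem:T}
Let $Q,Q'$ be $M$-bounded, $\Theta=Q'-Q$, $S\in\HH_{++}(d)$, $s=\norm S^{1/2}$ and $U\in\HH(d)$. Then
\begin{enumerate}
\item[(i)] $\norm{T_Q^S}+\norm{\bm F_Q^S}\le Cs$ and $\norm{T_{Q'}^S-T_Q^S}_\F\le Cs\norm\Theta_\F$;
\item[(ii)] $\bm F_Q^S\succeq c\lmin^{1/2}(S)\bm I$ and $\ip{T_Q^S-T_{Q'}^S,\Theta}\ge c\lmin^{1/2}(S)\norm\Theta_\F^2$;
\item[(iii)] $\norm{T_{Q'}^S-T_Q^S+\bm F_Q^S\Theta}_\F\le Cs\norm\Theta_4^2$;
\item[(iv)] $\norm{(\bm H_{Q'}^S-\bm H_Q^S)U}_\F\le Cs\norm\Theta_4\norm U_4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R=(Q+u^2S^{-1})^{-1}$ and $R'=(Q'+u^2S^{-1})^{-1}$. We have $T_Q^S=S^{1/2}(S^{1/2}QS^{1/2})^{-1/2}S^{1/2}$ and $x^{-1/2}=\frac2\pi\int_0^\infty(x+u^2)^{-1}du$. Together with $R'-R=-R\Theta R'$, this gives
\begin{equation}\label{eq:res}
T_Q^S=\frac2\pi\int_0^\infty R\,du,\qquad T_Q^S-T_{Q'}^S=\frac2\pi\int_0^\infty R\Theta R'\,du,\qquad\bm F_Q^SU=\frac2\pi\int_0^\infty RUR\,du .
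\end{equation}
The spectra of $R$ and $R'$ lie between $(M+u^2/\lmin(S))^{-1}$ and $(M^{-1}+u^2/s^2)^{-1}$. Integration in $u$ proves (i) and (ii). The matrix in (iii) is $\frac2\pi\int R\Theta R'\Theta R\,du$, and $\norm{\Theta R'\Theta}_\F\le\norm{R'}\norm\Theta_4^2$. For (iv), write
\[
(\bm H_{Q'}^S-\bm H_Q^S)U=(\bm F_{Q'}^S-\bm F_Q^S)\bm L_{Q'}U+\bm F_Q^S(\Theta U+U\Theta),
\]
and apply the resolvent identity and H\"older's inequality for Schatten norms.
\end{proof}

The next lemma does not require $U$ to be small.

\begin{lemma}[Linearization]\label{lem:newton}
Let $\mu$ be $M$-regular, let $Q$ be $M$-bounded, and let $U\in\HH(d)$. Put
\[
r=\norm U_4^2+\norm[\Big]{\int(T_Q^S-I-\bm H_Q^SU)\,d\mu(S)}_\F .
\]
Then
\[
\abs[\big]{\bw(B_\mu,Q)-\norm{UQ^{1/2}}_\F}+\norm{B_\mu-Q-\bm L_QU}_\F+\norm{B_\mu-Q}_4^2\le Cr .
\]
\end{lemma}

\begin{proof}
Obtain $V$ from $U$ by replacing the eigenvalues of modulus greater than $1/2$ by zero. Then $\norm{U-V}_\F\le2\norm U_4^2$. The matrix $Q'=(I+V)Q(I+V)$ is $4M$-bounded, and
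\[
\norm{Q'-Q-\bm L_QU}_\F\le C\norm U_4^2,\qquad\norm{Q'-Q}_4\le C\norm U_4 .
\]
By parts (i) and (iii) of Lemma~\ref{lem:T}, $\norm{\int(T_{Q'}^S-I)\,d\mu}_\F\le Cr$. Integrate part (ii), applied to $Q'$ and $B_\mu$, and use the barycenter equation. This gives $\norm{B_\mu-Q'}_\F\le Cr$, and hence the bound on the second term. Since $\norm{B_\mu-Q'}_4^2\le\norm{B_\mu-Q'}\,\norm{B_\mu-Q'}_\F\le Cr$, the third term is bounded as well.

Next, $T_Q^{Q'}=I+V$, so $\bw(Q',Q)=\norm{VQ^{1/2}}_\F$. Also
\[
\bw(B_\mu,Q')\le\norm{B_\mu^{1/2}-Q'^{1/2}}_\F\le C\norm{B_\mu-Q'}_\F,
\]
by \cite[Theorem~1]{BJL} and the entrywise argument used for \eqref{eq:syl}. The triangle inequality bounds the first term.
\end{proof}

\section{The joint coupling}\label{app:coupling}

We prove Lemma~\ref{lem:coupling}. Put $\delta^2=\sum_i\E\norm{X_i}^4$, $A_s=(I+sK)^{-1}$ and $M_s=K^2A_s^3$. The inequality $\delta^2\le(m\tr K)^{1/2}$ is Cauchy--Schwarz.

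\paragraph{Step 1: construction.}
Let $Z_s$ be a standard Brownian motion independent of the $X_i$. Let $Y_s=sX+Z_s$, with natural filtration $\mathcal F_s$. Then $\E[X\mid\mathcal F_s]=\E[X\mid Y_s]$. By L\'evy's characterization, $\tilde Z_s=Y_s-\int_0^s\E[X\mid\mathcal F_u]\,du$ is an $\mathcal F_s$-Brownian motion. Define
\[
G_s=\int_0^sKA_u\,d\tilde Z_u,\qquad\hat X_s=KA_sY_s,\qquad v_s=\E[X-KZ_s\mid\mathcal F_s]=(I+sK)\E[X\mid Y_s]-KY_s .
\]
Since $\int_0^\infty K^2A_s^2\,ds=K$, the limit $G=G_\infty$ has law $\ND(0,K)$. Also $\hat X_s\to X$ in $L^2$. The process $v_s$ is a martingale, being the projection of a martingale in a larger filtration. Differentiating $\hat X_s$ gives $d\hat X_s=KA_s^2v_s\,ds+KA_s\,d\tilde Z_s$, so
\[
\hat X_s-G_s=\int_0^sKA_u^2v_u\,du .
\]
In an eigenbasis of $K$ we have $\E v_{u,j}v_{u',j}=\E v_{u,j}^2$ for $u\le u'$. Moreover, $\int_u^\infty\lambda(1+u'\lambda)^{-2}du'\le(1+u\lambda)^{-1}$. Hence
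\begin{equation}\label{eq:I}
\sum_j\lambda_j\sup_s\E(\hat X_s-G_s)_j^2\le2\mathcal I,\qquad\text{where }\mathcal I=\int_0^\infty\E\ip{v_s,M_sv_s}\,ds .
\end{equation}
With $J_s=\ip{Y_s,M_sv_s}$, It\^o's formula gives
\[
\norm{\hat X_{s_1}}^2-\norm{G_{s_1}}^2=2\int_0^{s_1}\ip{KA_s(\hat X_s-G_s),d\tilde Z_s}+2\int_0^{s_1}J_s\,ds .
\]
The It\^o isometry and \eqref{eq:I} then yield
\begin{equation}\label{eq:J}
\E\abs[\big]{\norm{\hat X_{s_1}}^2-\norm{G_{s_1}}^2}\le\sqrt{8\mathcal I}+2\int_0^{s_1}\norm{J_s}_{L^2}\,ds .
\end{equation}

\paragraph{Step 2: an exchange identity.}
Fix $s$ and drop it from $Y$, $Z$, $M$, $A$. Let $X_i'$ be independent copies of the $X_i$, and put
\[
D_i=X_i'-X_i,\qquad u_i=\tfrac12\ip{D_i,Z},\qquad q_i=\tfrac s4\norm{D_i}^2,\qquad\theta_i=\tanh(u_i-q_i).
\]
Consider the swap $X_i\leftrightarrow X_i'$ with $Y$ held fixed. It maps $Z$ to $Z'=Z-sD_i$, and it changes the signs of $D_i$ and $\theta_i$. If $\varphi$ is the density of $Z$, then $\varphi(Z')/\varphi(Z)=e^{2(u_i-q_i)}$. Therefore
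\[
\varphi(Z)(1+\theta_i)=\frac{2\varphi(Z)\varphi(Z')}{\varphi(Z)+\varphi(Z')}
\]
is invariant under the swap. (This is the detailed balance relation for Barker's acceptance rule \cite{Bar}.) Consequently, for every integrable $g$ that changes sign under the swap,
\begin{equation}\label{eq:barker}
\E[g\,(1+\theta_i)\mid Y]=0 .
\end{equation}
Taking $g=D_i$ gives $\E[X_i\mid Y]=\E[D_i\theta_i\mid Y]$. Thus
\[
v_s=\E[V\mid Y],\qquad\text{where }V=\sum_iD_i\theta_i-KZ .
\]
Put $c_i=\E[D_i\theta_i\mid Z]$ and $b=\sum_ic_i-KZ$. Then $V=b+\sum_i(D_i\theta_i-c_i)$, and given $Z$ the terms of the last sum are independent and centred.

\paragraph{Step 3: proof of \eqref{eq:lin}.}
Given $D_i$, we have $u_i\sim\ND(0,q_i)$. So $\E[\theta_i^2\mid D_i]\le\min\{1,q_i+q_i^2\}\le2q_i$. Let $r_i=\theta_i-u_i+q_i\mathbf 1\{q_i\le1\}$. Using $\abs{\tanh x-x}\le\abs x^3/3$ if $q_i\le1$, and $\abs{\theta_i}\le1$ otherwise, we get $\E[r_i^2\mid D_i]\lesssim\min\{q_i,q_i^3\}$.

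Since $\sum_i\E D_i\otimes D_i=2K$ and $D_i$ is symmetric, $b=\sum_i\E[D_ir_i\mid Z]$. By Cauchy--Schwarz, $\ip{y,b}^2\le2\ip{y,Ky}\sum_i\E[r_i^2\mid Z]$ for all $y$. Hence, for every $N\succeq0$ commuting with $K$,
\begin{equation}\label{eq:Psi}
\sum_i\E\ip{D_i,ND_i}\theta_i^2+\E\ip{b,Nb}\lesssim\Psi(N):=s\sum_i\E\norm{D_i}^2\ip{D_i,ND_i}+\norm{NK}\sum_i\E\min\{q_i,q_i^3\}.
\end{equation}
In particular $\E\ip{V,NV}\lesssim\Psi(N)$. Now
\[
\int_0^\infty sM_s\,ds\preceq\tfrac12I,\qquad\norm{M_sK}\le s^{-3},\qquad\int_0^\infty s^{-3}\min\{q_i,q_i^3\}\,ds=\tfrac18\norm{D_i}^4 .
\]
Therefore $\mathcal I\lesssim\int_0^\infty\Psi(M_s)\,ds\lesssim\delta^2$. Together with \eqref{eq:I}, this proves \eqref{eq:lin}.

\paragraph{Step 4: the bound on $J_s$.}
We have $J_s=\E[\ip{Z+sX,MV}\mid Y]$. The Jacobian of $V$ in $Z$ is $\nabla V=\frac12\sum_i(1-\theta_i^2)D_i\otimes D_i-K$. Write $\ip{Z+sX,MV}=\Xi_1+s\Xi_2+s\Xi_3$, where
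\begin{align*}
\Xi_1&=\ip{Z,MV}-s\tr(M\nabla V),\\
\Xi_2&=\ip{X,Mb}+\sum_{k\ne i}\ip{X_k,M(D_i\theta_i-c_i)}-\sum_i\ip{X_i,Mc_i},\\
\Xi_3&=\sum_i\Bigl[\tfrac12\ip{D_i,MD_i}(1-\theta_i^2)+\ip{X_i,MD_i}\theta_i\Bigr]-\tr(MK).
\end{align*}

Gaussian integration by parts in $Z$ gives
\[
\E\Xi_1^2=s\,\E\norm{MV}^2+s^2\,\E\norm{M^{1/2}\nabla VM^{1/2}}_\F^2 .
\]
Put $y_i=M^{1/2}D_i$. Given $Z$, the variance of $M^{1/2}\nabla VM^{1/2}$ is at most $\frac14\sum_i\E\norm{y_i}^4$. Its conditional mean is $-\frac12\sum_i\E[\theta_i^2\,y_i\otimes y_i\mid Z]$. For symmetric $H$ with $\norm H_\F=1$, Cauchy--Schwarz gives
\[
\Bigl(\sum_i\E[\theta_i^2\ip{y_i,Hy_i}\mid Z]\Bigr)^2\le\sum_i\E\norm{Hy_i}^2\cdot\sum_i\E[\theta_i^4\norm{y_i}^2\mid Z]\le2\norm{MK}\sum_i\E[\theta_i^2\norm{y_i}^2\mid Z].
\]
Using $\norm{MK}\le s^{-3}$, $\norm M\le s^{-2}$ and $\E[\theta_i^2\mid D_i]\le2q_i$, we conclude that
\[
\E\Xi_1^2\lesssim s\Psi(M^2)+\sum_i\E\norm{D_i}^2\ip{D_i,MD_i}.
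\]

Given $Z$, the term $(k,i)$ of the double sum in $\Xi_2$ is orthogonal to all other terms of that sum except $(i,k)$. The last sum in $\Xi_2$ has independent centred terms. Since $\Cov X_i\preceq\sum_k\Cov X_k=K$, the bound \eqref{eq:Psi} gives $\E\Xi_2^2\lesssim\Psi(MKM)$.

For $\Xi_3$ we use the exchange identity again. Let $a_i=\ip{D_i,MD_i}$ and
\[
g_i=\ip{X_i',MX_i'}-\ip{X_i,MX_i}=a_i+2\ip{X_i,MD_i}.
\]
The $i$th bracket in $\Xi_3$ equals $-\ip{X_i,MD_i}+\frac12(g_i-a_i\theta_i)(1+\theta_i)$. The factor $g_i-a_i\theta_i$ changes sign under the swap, so \eqref{eq:barker} gives
\[
\E[\Xi_3\mid Y]=\E\Bigl[\sum_i\ip{X_i,MX_i}-\tr(MK)\Bigm|Y\Bigr].
\]
The sum on the right has mean $\tr(MK)$ and variance at most $\sum_i\E\ip{X_i,MX_i}^2$.

Let $\Pi=s^2M=(sK)^2A^3\preceq I$. Then $s^4M^2\preceq\Pi$ and $s^5MKM\preceq\Pi$. Both $s^3\norm{M^2K}$ and $s^4\norm{M^2K^2}$ are at most $s^{-2}$. Collecting the three estimates,
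\begin{align*}
s^2\E J_s^2&\lesssim\sum_i\E\bigl[\norm{D_i}^2\ip{D_i,\Pi D_i}+\norm{X_i}^2\ip{X_i,\Pi X_i}\bigr]+s^{-2}\sum_i\E\min\{q_i,q_i^3\}\\
&\lesssim\bigl(m\,\tau_K(s)\bigr)^{1/2}+\min\{sm,\ s^{-1}\tr K\}.
\end{align*}
Here we used $\norm x^2\ip{x,\Pi x}\le\norm x^3\ip{x,\Pi x}^{1/2}$, Cauchy--Schwarz, and $\tr(\Pi K)\le\tau_K(s)$. Hence
\begin{equation}\label{eq:Jint}
\int_0^{s_1}\norm{J_s}_{L^2}\,ds\lesssim m^{1/4}\int_0^{s_1}\tau_K(s)^{1/4}\frac{ds}s+(m\tr K)^{1/4}.
\end{equation}

\paragraph{Step 5: the part after time $s_1$.}
Let $s=s_1$. The variables $\norm X^2-\norm{\hat X_s}^2$ and $\norm G^2-\norm{G_s}^2$ have the same mean $\tr(KA)$. The increment $G-G_s\sim\ND(0,KA)$ is independent of $G_s$, so the second variable has variance at most $6\tr(K^2A)\le6s^{-1}\tr K$. For the first, put $N=I-s^2K^2A^2$, so that $0\preceq N\preceq I$ and $N\preceq2A$. Then
\[
\norm X^2-\norm{\hat X_s}^2=\ip{X,NX}-2s\ip{X,K^2A^2Z}-\norm{KAZ}^2 .
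\]
The three terms have variances at most $2\norm{KN}_\F^2+\delta^2$, $4s^3\tr(K^5A^4)$ and $2s^2\tr(K^4A^4)$. Each is $\lesssim s^{-1}\tr K+\delta^2$. Combining this with \eqref{eq:J}, \eqref{eq:Jint} and $\mathcal I\lesssim\delta^2$ proves \eqref{eq:diag}. \qed

\section{Multiplier bootstrap in the Bures--Wasserstein space}\label{app:upper}

In this appendix $C$ depends only on $L$. Rescaling $S$ changes none of the bounds in Theorem~\ref{thm:main}, so we assume $\E\lmin^{1/2}(S)=1$. Then $I\preceq B\preceq CI$ by \eqref{eq:apriori}. By Lemma~\ref{lem:T}, the operators $\bm F$, $\bm L_B$ and their inverses have norm at most $C$. Hence the Frobenius norms of $T_B^{S_i}-I$, $U_i$ and $\xi_i$ are comparable. Put
\[
\sigma^2=\tr\K,\qquad\nu=\norm{\E U_1^2}_\F,\qquad x_i=1+\norm{S_i}^{1/2}+\norm{\xi_i}_\F/\sigma .
\]
Then $\sigma$ is comparable to $\sigma_T$, the ratio $\nu/\sigma$ is comparable to $\omega$, and $\sigma_T^2\le Cd$. Also $\norm{x_i}_{L^6}\le C$, and $\norm{x_i}_{\psi_2}\le C$ under \eqref{asm:psi}.

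We may assume $n\ge4$. Take blocks $I_1,\dots,I_4$ whose sizes differ by at most one, and let $\pi_j=\abs{I_j}/n$. We fix $p=2$ under \eqref{asm:six}, and any $p\in[2,n]$ under \eqref{asm:psi}. In both cases we assume $p\sigma_T^2\le2n$.

\begin{statement}[{Bernstein's inequality; see \cite[Theorem~3.3]{Pin}}]
If $Z_1,\dots,Z_n$ are independent centred vectors in a Hilbert space with $\E e^{\norm{Z_i}}\le2$, then $\norm{\sum_iZ_i}_{L^p}\lesssim\sqrt{np}+p$ for $p\ge2$.
\end{statement}

This statement, or a variance computation when $p=2$, has the following consequence. If $Z_i=Z(S_i)$ are vectors with $\norm{Z_i}\le x_i^2$, then for every index set $J$
\begin{equation}\label{eq:bern}
\norm[\Big]{\frac1n\sum_{i\in J}(Z_i-\E Z_i)}_{L^p}\le C\sqrt{p/n}.
\end{equation}

We need two elementary moment bounds. Let $(\bm Z_i,V_i)$ be independent pairs, consisting of a centred operator and a centred Hermitian matrix. Then, for all index sets $J,J'$,
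\begin{align}
\E\norm[\Big]{\sum_{i\in J}V_i}_4^4&\le3\norm[\Big]{\sum_i\E V_i^2}_\F^2+\sum_i\E\norm{V_i}_4^4,\label{eq:M1}\\
\norm[\Big]{\sum_{i\in J}\bm Z_i\sum_{k\in J'}V_k}_{L^2}&\le\Bigl(2\sum_i\E\norm{\bm Z_i}^2\sum_k\E\norm{V_k}_\F^2\Bigr)^{1/2}+\sum_i\norm{\bm Z_iV_i}_{L^2}.\label{eq:M2}
\end{align}
For \eqref{eq:M1}, expand the trace and use $\tr(V_iV_kV_iV_k)\le\tr(V_i^2V_k^2)$. For \eqref{eq:M2}, note that an off-diagonal term $(i,k)$ is orthogonal to all other off-diagonal terms except $(k,i)$.

Write $\bm H_i=\bm H_B^{S_i}$, $\bm H=\E\bm H_1=\bm F\bm L_B$ and $\bm E=\frac1n\sum_i(\bm H_i-\bm H)$. The bootstrap error will be bounded in terms of the statistics
\begin{gather*}
\bar x=\frac1n\sum_ix_i^2,\qquad\hat\beta=\frac1n\sum_ix_i^6,\qquad\hat\nu=\norm[\Big]{\frac1n\sum_iU_i^2}_\F,\qquad h=\Bigl(\frac1n\sum_k\norm{\bm EU_k}_\F^2\Bigr)^{1/2},\\
r_n=\norm{\bar U}_4^2+\norm{\bm E\bar U}_\F,\qquad
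\hat\eps=\sigma^{-2}\max_j\bigl(\norm{\hat\K_j-\pi_j\K}_\F+\abs{\tr(\hat\K_j-\pi_j\K)}\bigr),
\end{gather*}
where $\hat\K_j=\frac1n\sum_{i\in I_j}\xi_i\otimes\xi_i$. For deterministic $U_i$ and independent centred scalars $e_i$ of unit variance, \eqref{eq:M1} and the inequality $\sum_i\norm{U_i^2}_\F^2\le\norm{\sum_iU_i^2}_\F^2$ give
\begin{equation}\label{eq:M3}
\E\norm[\Big]{\frac1n\sum_{i\in J}e_iU_i}_4^4\le\bigl(3+\max_i\E e_i^4\bigr)\,\hat\nu^2/n^2 .
\end{equation}

\begin{lemma}\label{lem:stat}
The following bounds hold:
\begin{gather*}
\norm{\hat\beta^{1/4}}_{L^p}\le C\sqrt p,\qquad\norm{\hat\eps}_{L^p}\le C\sqrt{p/n},\qquad\norm{\bar U}_{L^p}+\norm h_{L^p}\le C\sigma\sqrt{p/n},\\
\norm{\hat\nu}_{L^p}\le C(\nu+\sigma),\qquad\norm{r_n}_{L^p}\le C(\nu+\sigma)\,p/n .
\end{gather*}
\end{lemma}

\begin{proof}
The bounds on $\hat\eps$ and $\bar U$ follow from \eqref{eq:bern}. So do $\norm{\bar x}_{L^p}\le C$ and $\norm{\hat\nu}_{L^p}\le\nu+C\sigma^2\sqrt{p/n}\le\nu+C\sigma$.

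For $p=2$, the bound on $\hat\beta$ is Jensen's inequality. Under \eqref{asm:psi}, couple the $x_i$ with independent standard normal variables $g_i$ so that $x_i\le C(1+\abs{g_i})$. The $\ell^6$ norm of $(g_i)$ is a $1$-Lipschitz function with mean $\lesssim n^{1/6}$. Gaussian concentration gives $\norm{\hat\beta^{1/6}}_{L^{3p/2}}\le C(1+\sqrt p\,n^{-1/6})$. Hence $\norm{\hat\beta^{1/4}}_{L^p}\le C(1+p^{3/4}n^{-1/4})\le C\sqrt p$.

Next, symmetrize and apply Kahane's inequality \cite[Chapter~4]{LT}, by which the $L^{2p}$ norm of a Rademacher sum in any normed space is $\lesssim\sqrt p$ times its $L^4$ norm. Together with \eqref{eq:M3}, this gives $\norm[\big]{\norm{\bar U}_4^2}_{L^p}\lesssim(p/n)\norm{\hat\nu}_{L^p}$.

It remains to treat $\bm E\bar U$ and $h$. Let $J$ be a uniformly random subset of the indices, and let $\bm E_J=\frac1n\sum_{i\in J}(\bm H_i-\bm H)$. Averaging over $J$ alone,
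\[
\bm EU_k=\frac1n(\bm H_k-\bm H)U_k+4\,\E_J\bigl[\mathbf 1\{k\notin J\}\,\bm E_JU_k\bigr].
\]
The first term contributes at most $C\sigma\bar x/n$ to $\norm{\bm E\bar U}_\F$, and at most $C\sigma\bar x/\sqrt n$ to $h$. For the second term, it suffices by Jensen's inequality to consider a fixed $J$. Condition on $(S_k)_{k\notin J}$, and apply \eqref{eq:bern} in $i\in J$ to the vectors
\[
\bm H_i\Bigl(\frac1n\sum_{k\notin J}U_k\Bigr)\qquad\text{and}\qquad\bigl(n^{-1/2}\bm H_iU_k\bigr)_{k\notin J}.
\]
Their lengths are at most $Cx_i\norm{\frac1n\sum_{k\notin J}U_k}_\F$ and $Cx_i\sigma(\frac1n\sum_{k\notin J}x_k^2)^{1/2}$. A second use of \eqref{eq:bern} shows that the contributions have $L^p$ norms at most $C\sigma p/n$ and $C\sigma\sqrt{p/n}$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M=4\E x_1^2$ and $\mathscr A=\{a_{P_n}\ge1/2,\ \bar x\le M/2\}$. We have $\mathbf 1_{\mathscr A^c}\le2\abs{a_{P_n}-1}+\abs{\bar x-\E\bar x}$. So \eqref{eq:bern} gives $\P(\mathscr A^c)\le C/n$ and $\norm{\mathbf 1_{\mathscr A^c}}_{L^p}\le C\sqrt{p/n}$. On $\mathscr A$ the measure $P_n$ is $M$-regular. Moreover, on $\mathscr A$ Chebyshev's inequality shows that $P_w$ is $M$-regular with $\P^*$-probability at least $1-C/n$. The exceptional event includes the case where all weights vanish.

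\emph{The sampling distribution.} Apply Lemma~\ref{lem:newton} on $\mathscr A$ with $\mu=P_n$ and $Q=B$, once with $U=\bar U$ and once with $U=0$. Since $\int(T_B^S-I)\,dP_n=\bm H\bar U$, we get, for $\Theta=B_n-B$,
\begin{equation}\label{eq:real}
\abs[\big]{\bw(B_n,B)-\norm{\bar UB^{1/2}}_\F}+\norm\Theta_4^2\le Cr_n,\qquad\norm\Theta_\F\le C\norm{\bar U}_\F .
\end{equation}
Split $\bar U=\sum_j\bar U_j$ and $\bm E=\sum_j\bm E_j$ according to the blocks. Use Proposition~\ref{prop:gar} with
\[
X_i=\xi_i/\sqrt n,\qquad Y=\sqrt n\,\bw(B_n,B),\qquad\rho_{jl}=C\sqrt n\bigl(\norm{\bar U_j}_4^2+\norm{\bm E_j\bar U_l}_\F\bigr).
\]
Here $\beta\le C$, $\eps=0$ and $\delta\le C/n$. By \eqref{eq:M1}, \eqref{eq:M2} and $\sigma^2\le Cn$, we have $\norm{\rho_{jl}}_{L^2}\le C(\nu+\sigma)/\sqrt n$. The proposition therefore applies with
\begin{equation}\label{eq:eta}
\eta\le C\bigl(\ell_n(\K)+\omega\bigr)/\sqrt n .
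\end{equation}

\emph{The bootstrap distribution.} Fix a sample in $\mathscr A$, and put $e_i=w_i-1$ and $U^*=\frac1n\sum_ie_iU_i$. We apply Lemma~\ref{lem:newton} with $\mu=P_w$, $Q=B_n$ and $U=U^*$. Since $\sum_i(T_{B_n}^{S_i}-I)=0$ and $T_B^{S_i}-I=\bm HU_i$,
\begin{align*}
\int(T_{B_n}^S-I-\bm H_{B_n}^SU^*)\,dP_w={}&\frac1n\sum_ie_i(T_{B_n}^{S_i}-T_B^{S_i})-\bm EU^*-\frac1n\sum_ie_i\bm H_iU^*\\
&-\int(\bm H_{B_n}^S-\bm H_B^S)U^*\,dP_w .
\end{align*}
If $P_w$ is $M$-regular, the last term has norm at most $C\norm\Theta_4\norm{U^*}_4$, by Lemma~\ref{lem:T}(iv). Further, the squares of $\norm{U^*B_n^{1/2}}_\F$ and $\norm{U^*B^{1/2}}_\F$ differ by $\tr(U^*\Theta U^*)$, and $B\succeq I$. So these two norms differ by at most $\norm\Theta_4\norm{U^*}_4$. Altogether, $\abs{\bw(B_w,B_n)-\norm{U^*B^{1/2}}_\F}$ is at most $C$ times
\[
\norm{U^*}_4^2+\norm\Theta_4\norm{U^*}_4+\norm[\Big]{\frac1n\sum_ie_i(T_{B_n}^{S_i}-T_B^{S_i})}_\F+\norm{\bm EU^*}_\F+\norm[\Big]{\frac1n\sum_ie_i\bm H_iU^*}_\F .
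\]
Split every sum that involves the $e_i$ according to the blocks. Each resulting term depends on the weights of at most two blocks. By \eqref{eq:M3}, \eqref{eq:real}, Lemma~\ref{lem:T}(i) and \eqref{eq:M2}, the five kinds of terms have $L^2(\P^*)$ norms at most $C$ times
\[
\frac{\hat\nu}n,\qquad\sqrt{\frac{r_n\hat\nu}n},\qquad\frac{\norm{\bar U}_\F}{\sqrt n},\qquad\frac h{\sqrt n},\qquad\frac\sigma n,
\]
respectively. Apply Proposition~\ref{prop:gar} under $\P^*$, with $X_i=e_i\xi_i/\sqrt n$, $Y=\sqrt n\,\bw(B_w,B_n)$ and the \emph{population} operator $\K$ as the target. Its hypotheses hold with $\beta=C\hat\beta$, $\eps=\hat\eps$, $\delta=C/n$ and
\[
\rho=\frac C\sigma\Bigl(\frac{\hat\nu+\sigma}{\sqrt n}+\sqrt{r_n\hat\nu}+\norm{\bar U}_\F+h\Bigr).
\]
By Lemma~\ref{lem:stat}, the corresponding random value $\hat\eta$ of $\eta$ satisfies
\begin{equation}\label{eq:etahat}
\norm{\hat\eta}_{L^p}\le C\bigl(\ell_n(\K)+\omega\bigr)\sqrt{p/n}.
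\end{equation}

\emph{Conclusion.} Put $\mathcal E=\tr\K\,(\ell_n(\K)+\omega)\sqrt{p/n}$. From \eqref{eq:eta}, \eqref{eq:etahat} and the bounds on $\mathscr A^c$ we obtain
\begin{equation}\label{eq:Lp}
\norm{\Gamma_n}_{L^p}\le C\min\Bigl\{\frac{\mathcal E}{\sqrt{\Lambda_1\Lambda_2}},\ \Bigl(\frac{\mathcal E}{\Lambda_1}\Bigr)^{1/2}\Bigr\}.
\end{equation}

We now bound $\mathcal E$ in terms of $d$. The operator $\K$ has at most $d^2$ eigenvalues. Hence $\tr\K\le d\Lambda_1$ and $\tau_{\K}(s)\le\min\{s\Lambda_1^2,d^2/s\}$, which gives
\[
\tr\K\cdot\ell_n(\K)\le\tr\K+8(\tr\K)^{3/4}(d\Lambda_1)^{1/4}\le9d\Lambda_1 .
\]
Let $v=\E U_1^2$ and $\K_U=\E\,U_1\otimes U_1$. Since $\bm L_B\succeq2\bm I$, we have $\norm{\K_U}_\F\le\Lambda_1$. The eigenvalues of $\bm L_v/2$ are the pairwise means of those of $v$, so $\norm{\bm L_v/2}_\F\le\sqrt d\,\nu$. Therefore
\[
\nu^2=\E\tr(vU_1^2)=\tr(\K_U\bm L_v/2)\le\sqrt d\,\nu\Lambda_1 .
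\]
As $\sigma^2\le Cd$, it follows that $\tr\K\cdot\omega\le C\sigma\nu\le Cd\Lambda_1$. Thus $\mathcal E\le Cd\Lambda_1\sqrt{p/n}$.

Take $p=\max\{2,t\}$. By Markov's inequality, $\Gamma_n\le e\norm{\Gamma_n}_{L^p}$ with probability at least $1-e^{-t}$. So \eqref{eq:Lp} gives \eqref{eq:a}--\eqref{eq:c} whenever $t\le n$ and $t\sigma_T^2\le n$. If $t>n$, all three bounds are trivial, because $\Gamma_n\le2$. If $t\sigma_T^2>n$, then \eqref{eq:a} and \eqref{eq:c} are trivial, because $\sigma_T^2\le Cd$. Under \eqref{asm:six}, use \eqref{eq:Lp} with $p=2$.
\end{proof}

\section{The lower bound}\label{app:lower}

We use Le Cam's two-point method. The two hypotheses are scale mixtures. Such mixtures also give the lower bounds for the Gaussian approximation of sums in \cite{FK,NSSU}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $k$ be the largest even integer not exceeding $\min\{d,\sqrt{n/t}\}$. Then $k\ge2$ and $k\ge\frac12\min\{d,\sqrt{n/t}\}$. We construct laws on $\HH_{++}(k)$, and embed them in dimension $d$ by $S\mapsto S\oplus I_{d-k}$. By \eqref{eq:res}, the embedding changes neither $\bw(B_n,B)$, nor $\sigma_T$, nor the non-zero spectrum of $\K$.

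Let $R=VJV^*$, where $V$ is a Haar unitary matrix and $J$ is diagonal with $k/2$ entries $1$ and $k/2$ entries $-1$. Let $b$ be an independent Bernoulli variable with mean $q\in[1/2,3/4]$. Denote by $P^{(q)}$ the law of
\[
S=T^2,\qquad T=I+\tfrac12bR .
\]
Since $T_I^S=T$ and $\E T=I$, the barycenter is $B=I$.

Unitary conjugations act irreducibly on the traceless Hermitian matrices, a space of dimension $D=k^2-1$. Let $\bm\Pi$ be the projector onto it. Then $\E\,R\otimes R=(k/D)\bm\Pi$. By \eqref{eq:res}, in an eigenbasis of $T$ the operator $\bm H_I^S$ multiplies the entry $(a,a')$ by the harmonic mean of the eigenvalues $t_a$ and $t_{a'}$. This is at most their arithmetic mean, so $0<\ip{\bm H_I^SX,X}\le\tr(TX^2)$ for $X\ne0$. By invariance, $\E[\bm H_I^S\mid b=1]$ therefore acts on traceless matrices as a scalar $\chi\in(0,1]$, which does not depend on $q$. For $b=0$ we have $\bm H_I^S=\bm I$. Consequently,
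\[
\K=\lambda(q)\bm\Pi,\qquad\lambda(q)=\frac{qk}{4D\,(1-q(1-\chi))^2},
\]
and $\lambda(q)/q$ is non-decreasing. Moreover, $\Lambda_1^2/\Lambda_2^2=D/(D-1)\le3/2$ and $\norm{T-I}_\F^2\le k/4\le2\sigma_T^2$. So the embedded laws belong to $\mathcal P_d$.

Take $q_0=1/2$ and $q_1=1/2+h$, with $h=\frac18\sqrt{t/n}$. Then $\lambda(q_1)\ge(1+2h)\lambda(q_0)$ and $2hD\le\sqrt D$. Under $P^{(q)}$ the variable $\norm G_\F^2$ is distributed as $\lambda(q)\chi^2_D$. By Stirling's formula, the density of $\chi_D^2$ is $\gtrsim D^{-1/2}$ on $[D,D+\sqrt D]$. So the Kolmogorov distance between the two laws of $\norm G_\F$ is at least
\[
\P\{D<\chi_D^2\le(1+2h)D\}\ge c_1k\sqrt{t/n},
\]
with an absolute $c_1>0$.

By Theorem~\ref{thm:main} in dimension $k$, under each hypothesis the law of $\sqrt n\,\bw(B_n,B)$ is within $C_1k/\sqrt n$ of the law of $\norm G_\F$, with an absolute $C_1$. Let $t_0=\max\{2,(4C_1/c_1)^2\}$. For $t\ge t_0$, the two laws of $\sqrt n\,\bw(B_n,B)$ are then at Kolmogorov distance at least $\frac12c_1k\sqrt{t/n}$. No realization of $\hat\Phi$ can be at distance less than $\frac14c_1k\sqrt{t/n}$ from both.

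The Kullback--Leibler divergence between the two samples is at most that between the Bernoulli samples, which is at most $4nh^2=t/16$. The Bretagnolle--Huber inequality \cite[Lemma~2.6]{Tsy} states that the two error probabilities of any test add up to at least $\frac12e^{-\mathrm{KL}}$. Hence, under one of the hypotheses, the error of $\hat\Phi$ is at least
\[
\tfrac14c_1k\sqrt{t/n}\ge\tfrac18c_1\min\{1,d\sqrt{t/n}\}
\]
with probability at least $\frac14e^{-t/16}\ge e^{-t}$.
\end{proof}

\end{document}
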